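\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}

\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Local optimality of the triangular lattice for the sound speed in two-dimensional sonic crystals at every filling factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Prompted by the use of sonic crystals as acoustic lenses, we study how the long-wavelength sound speed in an array of identical rigid cylinders responds to positional disorder. We prove that the triangular lattice is a strict local maximum of the direction-averaged speed at every filling factor below close packing. Any other periodic arrangement with the same filling factor is slower, provided that its centers can be joined into nearly equilateral triangles. The tolerance on the angles depends on the filling factor alone, and not on the number of cylinders per cell. No statistical assumption is made on the disorder, and no expansion in the filling factor is used. For weak distortions the loss of speed is of the exact order of the mean square distortion. The result extends to cylinders of any density above that of the fluid. Whether the maximum is global is not decided.
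\end{abstract}

\maketitle

\section{Introduction}

Sonic crystals (SCs) are periodic arrays of sound scatterers. Well below the first band gap they act as homogeneous fluids, and they can be shaped into refractive devices \cite{jin}. Cervera et al.\ \cite{cervera} built a converging lens from a triangular array of rigid cylinders in air, in which sound travels more slowly than its free speed $c_0$. Gupta and Ye \cite{gupta} reproduced the focusing by multiple scattering calculations and observed that it survives weak positional disorder. They also proposed the estimate $c=c_0\sqrt{1-\beta}$, where $\beta$ is the filling factor.

It has since become clear that the speed depends on the arrangement as well as on $\beta$ \cite{krokhin,torrent1,torrent2}. It is fixed by the same cell problem as the effective conductivity of a sheet with circular holes. For a perfect lattice this problem is solved by Rayleigh's method \cite{rayleigh,perrins,godin}. For a general arrangement the Hashin--Shtrikman bound \cite{hs} limits the direction average of $c^2$ to $c_0^2/(1+\beta)$, a value which the triangular lattice does not reach.

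One is thus led to ask whether any rearrangement of the cylinders can make sound faster than in the triangular lattice. In the language of conductivity, Kozlov \cite{kozlov} and Berlyand and Mityushev \cite{bm} used expansions in the concentration to find that a lattice is extremal among its randomly shaken versions. Mityushev and Rylko \cite{mr} reported that the triangular lattice is extremal among isotropic arrangements when the concentration is not high. Nearly touching inclusions were treated in a network approximation \cite{mit}, and disordered clusters of cylinders were examined numerically \cite{torrent2}. The recent proof of the universal optimality of the triangular lattice \cite{univ} concerns pair energies, whereas the sound speed involves interactions of all orders. To our knowledge, even stability under general infinitesimal displacements has not been proved at intermediate filling factors.

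In this paper we prove local optimality over the whole range $0<\beta<\pi/\sqrt{12}$. The competitors are all periodic arrangements whose centers form nearly equilateral triangles. They may contain any number of cylinders per cell, and the displacements may be correlated or even large. The proof does not require the solution for the perfect crystal to be computed. It uses the positivity of its multipole coefficients, together with a convexity property of binomial coefficients. Section II reduces the problem to a sum of squares. Section III states and proves the result and draws the consequences for lenses, and Sec.~IV is a summary.

\section{Formalism}

Consider a periodic arrangement of parallel cylinders of radius $a$, no two of which touch, with $N$ cylinders per cell. Lengths are scaled by $d=(2\pi a^2/\sqrt3\beta)^{1/2}$, the constant of the triangular lattice with the same $\beta$. Thus $0<a<1/2$. Let $\rho_0$ and $\rho_1>\rho_0$ be the densities of the fluid and of the cylinders, and put
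\[
\nu=\frac{\rho_1-\rho_0}{\rho_1+\rho_0},\qquad \kappa=\frac{2\nu}{1+\nu}.
\]
Rigid cylinders correspond to $\nu=\kappa=1$. We write $\chi$ for the indicator function of the cylinders and $\av{\cdot}$ for the cell average. At long wavelengths the speed along a unit vector $e$ is given by \cite{krokhin,milton}
\begin{align}
c^2(e)&=c_0^2\,(e\cdot\sigma e)/b,\nonumber\\
e\cdot\sigma e&=\min_\phi\av{(1-\kappa\chi)|e+\nabla\phi|^2},\label{cell}
\end{align}
where $\phi$ is periodic. The mean relative compressibility $b$ does not depend on the arrangement, and $b=1-\beta$ for rigid cylinders. The direction average of $c^2$ is $\bar c^{\,2}=c_0^2\bar\sigma/b$, with $\bar\sigma=\frac12\operatorname{tr}\sigma$. Quantities for the triangular lattice carry the subscript $\triangle$. By symmetry $\sigma_\triangle$ is a scalar.

We use the variational principle of Hashin and Shtrikman \cite{hs,milton}. Let $\Gamma$ be the orthogonal projection onto gradients of periodic functions, and let $p$ be a vector field supported in the cylinders. Take $\nabla\phi=\Gamma p$ in Eq.~(\ref{cell}) and use $\kappa\chi|E|^2\ge2p\cdot E-|p|^2/\kappa$. This gives
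\BE
e\cdot\sigma e\le1-2e\cdot\av p+\av{|p|^2}/\kappa-\av{p\cdot\Gamma p}.\label{hs0}
\EE
Equality holds if $p=\kappa\chi(e+\Gamma p)$, because the flux $e+\Gamma p-p$ is then divergence free.

From now on vectors are written as complex numbers. Let $\B$ be the Beurling transform, which multiplies the Fourier mode $k\ne0$ by $\bar k/k$ and annihilates constants. It has norm one and satisfies $\av{p\B p'}=\av{p'\B p}$. Since $2\Gamma p=p-\av p+\overline{\B p}$, Eq.~(\ref{hs0}) becomes
\begin{align}
e\cdot\sigma e\le{}&1-2e\cdot\av p\nonumber\\
&+\tfrac12\left[\av{|p|^2}/\nu+|\av p|^2-\Real\av{p\B p}\right].\label{hs}
\end{align}
The condition for equality is that, inside the cylinders,
\BE
\bar p/\nu=2\bar e-\av{\bar p}+\B p.\label{euler}
\EE

The kernel of $\B$ is $-[\wp(z)+{\rm const}]/\pi$, where $\wp$ is the Weierstrass function of the cell. The constant vanishes for the triangular lattice. Let $y$ be the position relative to the center of a cylinder. The singular part $-1/\pi z^2$ of the kernel maps the density $(\bar y/a)^{n-1}$ on this cylinder to zero inside it and to $-(a/y)^{n+1}$ outside. For odd $n$, the field of a cylinder at relative position $R$ is re-expanded by
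\BE
\Big(\frac a{y-R}\Big)^{n+1}=\sum_{m\ge1}\binom{n+m-1}{n}\Big(\frac aR\Big)^{n+m}\Big(\frac ya\Big)^{m-1}.\label{add}
\EE
The powers $(y/a)^{m-1}$ are orthogonal on the disk, with mean square $1/m$.

Let $\mathcal L$ be the triangular lattice containing $1$. Put $S_l=\sum_{R\in\mathcal L\setminus0}R^{-l}$ for $l>2$, and $S_2=0$. These sums vanish unless $l$ is a multiple of six. In that case they are positive, as is checked in Sec.~III. Rayleigh's equations read, for odd $m$ and $n$,
\BE
u_m=\delta_{m1}+\nu\sum_n\binom{n+m-1}{n}a^{n+m}S_{n+m}\,u_n.\label{ray}
\EE
In the variables $u_n/\sqrt n$, the matrix $K(a)$ which multiplies $\nu$ represents the form $-\av{p\B p'}$ on an orthonormal set. Hence $\|K(a)\|\le1$ for all $a\le1/2$. Also
\[
K_{mn}(a)=(2a)^{m+n}K_{mn}(1/2),
\]
so that $\|K(a)\|\le4a^2<1$ (spectral gaps of this kind go back to Bruno \cite{bruno}). Equation~(\ref{ray}) can therefore be solved by iteration, and $u_n/\sqrt n=O((2a)^n)$. All entries of $K$ are nonnegative, so
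\BE
u_n\ge0,\qquad u_1\ge1,\qquad\sup_nu_n\le C.\label{pos}
\EE
Here and below $C$ denotes constants depending at most on $a$, and congruences are modulo six. The coefficient $u_n$ vanishes unless $n\equiv\pm1$.

Now take an arbitrary arrangement, with centers $z_j$. On every cylinder we place the same density
\[
X=\sum_{n\equiv1}u_n(\bar y/a)^{n-1}.
\]
By Eq.~(\ref{add}), $\B X=-\sum_mH_m(j)(y/a)^{m-1}$ on the $j$th cylinder, where for $m\ge3$
\begin{align}
H_m(j)&=\sum_{j'\ne j}h_m(z_{j'}-z_j),\label{H}\\
h_m(w)&=\sum_{n\equiv1}u_n\binom{n+m-1}{n}\Big(\frac aw\Big)^{n+m}.\nonumber
\end{align}
The first sum extends over all other cylinders in the plane. It converges absolutely, since Eq.~(\ref{pos}) gives
\BE
|h_m(w)|\le C\Big(\frac a{|w|-a}\Big)^m.\label{hb}
\EE
Let $\av{\cdot}_j$ be the average over the cylinders of a cell, and define
\BE
Z_j=\sum_{m\ge3}\frac{|H_m(j)|^2}m,\qquad Z=\av{Z_j}_j.
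\EE
On the $j$th cylinder we also define
\[
Y=\nu\sum_{m\ge3}\overline{H_m(j)}\,(\bar y/a)^{m-1}.
\]
Then $\av Y=0$, $\av{|Y|^2}=\nu^2\beta Z$ and $\av{Y\B X}=-\nu\beta Z$.

Put $\alpha=2\nu/(1+\nu\beta u_1)$. We use Eq.~(\ref{hs}) with $p=\alpha(X-Y)$ for $e=1$ and with $p=i\alpha(X+Y)$ for $e=i$, and add the results. The terms $\av{X\B X}$ and $\av{Y\B Y}$ cancel, leaving
\[
2\bar\sigma\le{\rm const}-\alpha^2\nu\beta Z,
\]
where the constant is the same for all arrangements.

For the triangular lattice $Y=\sum_{m\equiv5}u_m(\bar y/a)^{m-1}$, and Eq.~(\ref{ray}) shows that both trial fields satisfy Eq.~(\ref{euler}). The inequality is then an equality. In particular $\sigma_\triangle=1-\alpha\beta u_1$ and $\alpha=\nu(1+\sigma_\triangle)$, so that $\nu\le\alpha\le2\nu$. We conclude that for every arrangement
\BE
\bar\sigma\le\sigma_\triangle-\tfrac12\alpha^2\nu\beta\,(Z-Z_\triangle).\label{red}
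\EE

\section{Results and discussions}

We describe a distorted crystal by giving a center $z(R)=R+\delta(R)$ for each site $R\in\mathcal L$. Periodicity means that $z(R+R')=z(R)+MR'$ for all $R'$ in a sublattice of index $N$. The real linear map $M$ has determinant one, so the filling factor is unchanged. Such a map preserves the length of some vector. After a rigid rotation of the arrangement it fixes that vector, and is a simple shear. We may thus write
\BE
\delta(R)=i\gamma v\,(v\cdot R)+\psi(R),\label{delta}
\EE
with $\gamma$ real, $|v|=1$ and $\psi$ periodic. We extend $\delta$ affinely over each elementary triangle of $\mathcal L$ and put $|\nabla\delta|^2=|\partial\delta|^2+|\bar\partial\delta|^2$. Averages of this function are taken over the undistorted cell.

{\bf Theorem.} {\it Let $0<\beta<\pi/\sqrt{12}$. There are positive constants $C$ and $\varepsilon$, depending only on $\beta$, such that the following holds for all $N$ and all $0<\nu\le1$.

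(i) Every distorted crystal satisfies
\BE
\bar\sigma\le\sigma_\triangle-\nu^3\beta\left[0.09\,a^{10}\av{|\nabla\delta|^2}-C\av{|\nabla\delta|^3}\right].\label{main}
\EE

(ii) Suppose that the centers of a periodic arrangement are the vertices of a periodic triangulation, all of whose angles lie within $\varepsilon$ of $60^\circ$. Then the arrangement is a distorted crystal, and
\BE
\bar\sigma\le\sigma_\triangle-0.08\,\nu^3\beta\,a^{10}\av{|\nabla\delta|^2}.\label{main2}
\EE
In particular $\bar c<c_\triangle$, unless the arrangement is the triangular lattice.}

We first expand $Z$ to second order in $\delta$. We then show that the second-order term is positive at every wave vector, and finally we control the remainder. The numerical constants come from short explicit sums and from the classical value of $S_6$.

{\it Expansion to second order.} Let $R_j$ be the site of the $j$th cylinder, and put $\Delta_R(j)=\delta(R_j+R)-\delta(R_j)$. In what follows $n\equiv1$ always, and $R$ runs over $\mathcal L\setminus0$. Define
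\begin{align}
t_{mn}&=u_n\binom{n+m}{n}a^{n+m}\ge0,\label{t}\\
g_m(R)&=\sum_nt_{mn}R^{-n-m-1},\qquad G_m=\sum_Rg_m(R).\nonumber
\end{align}
One has $G_m=0$ unless $m\equiv4$. Differentiation gives
\[
h_m=ag_{m-1},\quad h_m'=-mg_m,\quad h_m''=\frac{m(m+1)}a\,g_{m+1}.
\]
Hence, up to second order,
\begin{align}
H_m(j)={}&aG_{m-1}-m\sum_Rg_m\Delta_R\nonumber\\
&+\frac{m(m+1)}{2a}\sum_Rg_{m+1}\Delta_R^2+\cdots.\label{taylor}
\end{align}

Only $m\equiv5$ contributes to $Z$ at first order. For these $m$, $\sum_Rg_mR$ is real and $\sum_Rg_m\bar R=0$. Since $\av{\Delta_R}_j=i\gamma(R+v^2\bar R)/2$, the first-order term of $Z$ vanishes. The second-order term is
\begin{align}
Z^{(2)}={}&\sum_{m\ge3}m\Big\langle\Big|\sum_Rg_m\Delta_R\Big|^2\Big\rangle_j\nonumber\\
&+\sum_{m\equiv5}(m+1)G_{m-1}\Real\sum_Rg_{m+1}\av{\Delta_R^2}_j.\label{Z2}
\end{align}

Write $\psi(R)=\sum_k\psi_ke^{ik\cdot R}$ and introduce
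\begin{align*}
F_l(k)&=\sum_RR^{-l}(e^{ik\cdot R}-1),\\
T_m(k)&=\sum_nt_{mn}F_{n+m+1}(k),\\
P(k)&=\sum_{m\ge3}m|T_m|^2,\qquad L(k)=\sum_{m\equiv5}L_m,\\
L_m&=2(m+1)G_{m-1}|T_{m+1}|.
\end{align*}
Differences of $\psi$ have zero mean, so the two parts of Eq.~(\ref{delta}) do not mix in Eq.~(\ref{Z2}). For the periodic part,
\[
\av{\Delta_R^2}_j=2\sum_k\psi_k\psi_{-k}(1-\cos k\cdot R).
\]
For $m\equiv5$ the function $g_{m+1}$ is even, so that $\sum_Rg_{m+1}(1-\cos k\cdot R)=-T_{m+1}(k)$. Moreover $|T_m(-k)|=|T_m(k)|$. The shear is the limit of a long wave, which may be taken under the sums by Eq.~(\ref{hb}). We obtain
\begin{align}
Z^{(2)}\ge{}&\sum_k|\psi_k|^2(P-L)(k)\nonumber\\
&+\gamma^2\lim_{s\to0}s^{-2}(P-L)(sv).\label{four}
\end{align}

Let $\lambda(k)=\sum_{|R|=1}(1-\cos k\cdot R)$. The heart of the proof is the inequality
\BE
P(k)-L(k)\ge0.06\,a^{10}\lambda(k)\quad\text{for all }k.\label{key}
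\EE
Averaging $|\Delta_R|^2$ over the edges of the lattice gives
\[
6\av{|\nabla\delta|^2}=2\sum_k\lambda(k)|\psi_k|^2+3\gamma^2,
\]
and $\lambda(sv)/s^2\to3/2$. Equations (\ref{four}) and (\ref{key}) will therefore imply
\BE
Z^{(2)}\ge0.18\,a^{10}\av{|\nabla\delta|^2}.\label{coer}
\EE

{\it Nearest neighbors.} Let $f_l(k)$ be the part of $F_l$ which comes from $|R|=1$. It depends only on $l$ modulo six, with $f_0=-\lambda$ and $|f_5|=|f_1|$. Put $\omega=e^{2\pi i/3}$ and $\theta_s=k\cdot\omega^s$ for $s=0,1,2$. These three angles have sum zero, and
\[
f_1=2i\sum_s\omega^{-s}\sin\theta_s,\qquad f_2=2\sum_s\omega^{s}\cos\theta_s.
\]
Let $e_1$ and $e_2$ be the first two elementary symmetric functions of the $\cos\theta_s$. Using $\sin\theta_0\sin\theta_1=\cos\theta_0\cos\theta_1-\cos\theta_2$ and its permutations, we find
\begin{gather*}
\lambda=6-2e_1,\qquad|f_2|^2=4(e_1^2-3e_2),\\
|f_1|^2=4(3+e_1-e_1^2+e_2).
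\end{gather*}
It follows that
\BE
3|f_1|^2+|f_2|^2=18\lambda-2\lambda^2.\label{ident}
\EE
Next, with $x_s=1-\cos\theta_s$,
\[
\tfrac14\lambda^2-|f_2|^2=3\Big(2\sum_{s<s'}x_sx_{s'}-\sum_sx_s^2\Big).
\]
This is nonnegative by Heron's formula, since the numbers $\sqrt{x_s}=\sqrt2|\sin(\theta_s/2)|$ obey the triangle inequalities. Together with Eq.~(\ref{ident}) this yields
\begin{gather}
\lambda\le9,\qquad|f_2|\le\lambda/2,\nonumber\\
6\lambda(1-\lambda/8)\le|f_1|^2\le\min(6\lambda,27/2).\label{nn}
\end{gather}

{\it More distant neighbors.} The other lattice vectors fall into orbits of six under rotation. The orbit of $R$ adds $R^{-l}f_l(\bar Rk)$ to $F_l$. Let $r$ be the least number of unit steps which make up $R$. We have $2\lambda=\sum_{|R|=1}|e^{ik\cdot R}-1|^2$, so the triangle inequality gives
\BE
\lambda(\bar Rk)\le r^2\lambda(k).\label{steps}
\EE
For each $r$ there are $r$ orbits, all with $|R|\ge\sqrt3r/2$. The values of $|R|^2$ are $3,4$ for $r=2$; $7,7,9$ for $r=3$; and $12,13,13,16$ for $r=4$.

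Define $s_l=\sum|R|^{-l}$ and $s_l'=\sum r|R|^{-l}$, with one term for each orbit with $r\ge2$. We add the nine listed terms and use $|R|\ge\sqrt3r/2$ for $r\ge5$. The result is
\begin{align}
s_5&<0.129,& s_5'&<0.325,\nonumber\\
s_7&<0.033,& s_7'&<0.070.\label{sums}
\end{align}
In the same way, the orbits with $r\ge3$ contribute less than $0.0104$ to $s_6$. Raising $l$ by one divides $s_l$ and $s_l'$ by at least $\sqrt3$. Three estimates follow.

(a) Let $l\equiv0$. For $l\ge12$ we have $s_l<0.00212$. Hence $5.98<S_l<6.013$ and $\Real(-F_l)\ge\lambda-0.02$. For $l=6$, $S_6=5.863\ldots$ \cite{perrins}. The two orbits with $r=2$ have $R^{-6}=-1/27$ and $1/64$, so
\[
\Real(-F_6)\ge\lambda-9\left(\tfrac1{27}+0.0104\right)\ge\lambda-0.43.
\]
Thus, for all these $l$ and for $0.43\le\lambda\le9$,
\BE
\Real(-F_l)\ge\frac{\lambda-0.43}{5.87}\,S_l.\label{a}
\EE

(b) Let $l\equiv2$ and $l\ge8$. By Eqs.~(\ref{nn}) and (\ref{steps}), the distant orbits add at most $(\lambda/2)\sum r^2|R|^{-l}\le\lambda s_{l-1}'/\sqrt3$. Hence
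\BE
|F_l|\le(1+\eta_l)\lambda/2,\label{b}
\EE
with $\eta_8=0.081$ and $\eta_l=0.003$ for $l\ge14$.

(c) Let $l\equiv\pm1$, $l\ge5$ and $\lambda\le7.65$. The distant orbits add at most the smaller of $\sqrt{6\lambda}\,s_l'$ and $\sqrt{27/2}\,s_l$. For $\lambda\le0.35$ the first is at most $1.03\,s_l'|f_1|$. For $0.35\le\lambda\le7.65$ we have $|f_1|^2>2$, and the second is at most $2.6\,s_l|f_1|$. Hence
\BE
|F_l-f_l|\le\epsilon_l|f_1|,\label{c}
\EE
with $\epsilon_5=0.34$, $\epsilon_7=0.09$ and $\epsilon_l=0.01$ for $l\ge11$.

{\it Positivity at every wave vector.} We now prove Eq.~(\ref{key}). The even orders in $P$ compensate for $L$ near the boundary of the Brillouin zone, and the odd orders do so near its center.

Let $m\equiv5$. Since $t_{mn}\ge0$, Eq.~(\ref{a}) gives $|T_{m-1}|\ge G_{m-1}(\lambda-0.43)/5.87$, and this is trivially true for $\lambda<0.43$ as well. Therefore
\begin{align}
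&(m-1)|T_{m-1}|^2+(m+1)|T_{m+1}|^2\nonumber\\
&\quad\ge2\sqrt{m^2-1}\,|T_{m-1}||T_{m+1}|\nonumber\\
&\quad\ge0.139\,(\lambda-0.43)\,L_m,\label{even}
\end{align}
where we used $(m-1)/(m+1)\ge2/3$. Summing over $m$, we get $P\ge1.003\,L$ whenever $\lambda\ge7.65$.

Suppose next that $\lambda\le7.65$. For $m\equiv3$ or $5$ put
\[
\tau_m=\sum_n(1-\epsilon_{n+m+1})\,t_{mn}.
\]
The factor $f_{n+m+1}$ is the same for all $n\equiv1$. Equations (\ref{nn}) and (\ref{c}) then give
\BE
|T_m|^2\ge|f_1|^2\tau_m^2\ge6\lambda(1-\lambda/8)\,\tau_m^2.\label{oddlow}
\EE
To bound $L_m$ by the $\tau$'s we use two identities, from which the unknown $u_n$ and the radius $a$ drop out:
\begin{align}
\frac{t_{m-1,n}^2}{t_{m-2,n}\,t_{mn}}&=\frac m{m-1}\cdot\frac{n+m-1}{n+m},\nonumber\\
\frac{t_{m+1,n}^4}{t_{mn}^3\,t_{m+4,n}}&=\prod_{s=2}^4\frac{m+s}{m+1}\cdot\frac{n+m+1}{n+m+s}.\label{ratio}
\end{align}
Terms with $u_n=0$ are simply omitted. For $m\equiv5$ and $l=n+m$ these identities imply
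\begin{align*}
\Big(\frac{S_l\,t_{m-1,n}}6\Big)^2&\le A_m^2(1-\epsilon_{l-1})(1-\epsilon_{l+1})\\
&\qquad\times t_{m-2,n}\,t_{mn},\\
[(1+\eta_{l+2})t_{m+1,n}]^4&\le B_m^4(1-\epsilon_{l+1})^3(1-\epsilon_{l+5})\\
&\qquad\times t_{mn}^3\,t_{m+4,n},
\end{align*}
with
\begin{align*}
A_5&=1.3,& B_5&=1.26,\\
A_m&=1.07,& B_m&=1.14\quad(m\ge11).
\end{align*}
Indeed, for $m=5$ and $n=1$ the quotients (\ref{ratio}) are $25/24$ and less than $1.112$, and
\[
\frac{(5.87/6)^2(25/24)}{0.66\times0.91}<1.67,\quad\frac{1.081^4\times1.112}{0.91^3\times0.99}<2.04.
\]
In every other case $l\ge12$. The quotients are then at most $5/4$ and $7/3$ for $m=5$, and at most $1.1$ and $1.58$ for $m\ge11$. They have to be multiplied by $(6.013/6)^2/0.99^2<1.025$ and $(1.003/0.99)^4<1.054$, respectively. This confirms the stated constants.

We sum over $n$ with H\"older's inequality, using Eq.~(\ref{b}) for $T_{m+1}$, and obtain
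\begin{align*}
G_{m-1}&\le6A_m\,\tau_{m-2}^{1/2}\tau_m^{1/2},\\
|T_{m+1}|&\le\tfrac12\lambda B_m\,\tau_m^{3/4}\tau_{m+4}^{1/4}.
\end{align*}
With $\Pi_m=\tau_{m-2}^{1/2}\tau_m^{5/4}\tau_{m+4}^{1/4}$, this means that
\begin{align}
L_5&\le6\lambda\times9.83\,\Pi_5,\nonumber\\
L_m&\le6\lambda\times1.22\,(m+1)\Pi_m\quad(m\ge11).\label{Lm}
\end{align}

Now split $\sum_{m\equiv3,5}m\tau_m^2$ into the blocks
\begin{align*}
W_5&=3\tau_3^2+5\tau_5^2+6\tau_9^2,\\
W_m&=\tfrac13(m-2)\tau_{m-2}^2+m\tau_m^2+\tfrac23(m+4)\tau_{m+4}^2,
\end{align*}
where $m=11,17,\ldots$ in the second line. The inequality of the arithmetic and geometric means, with weights $1/4$, $5/8$ and $1/8$, gives
\begin{align*}
W_5&\ge12^{1/4}\,8^{5/8}\,48^{1/8}\,\Pi_5\ge11.07\,\Pi_5,\\
W_m&\ge\left(\tfrac{22}{15}\right)^{5/8}\left(\tfrac{16}3\right)^{1/8}(m+1)\Pi_m\ge1.56\,(m+1)\Pi_m.
\end{align*}
In the second line we used $m-2\ge\frac34(m+1)$ and $m\ge\frac{11}{12}(m+1)$. Comparison with Eq.~(\ref{Lm}) shows that $6\lambda W_m\ge1.1\,L_m$ in every block. By Eq.~(\ref{oddlow}),
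\BE
\sum_{m\equiv3,5}m|T_m|^2\ge1.1\,(1-\lambda/8)\,L.\label{odd}
\EE
Equations (\ref{even}) and (\ref{odd}) involve different terms of $P$. Adding them, we find for $\lambda\le7.65$
\[
P\ge\left[1.1(1-\lambda/8)+0.139(\lambda-0.43)\right]L\ge1.04\,L.
\]
Thus $P\ge1.003\,L$ for all $k$, and $P-L\ge0.0029\,P$.

It remains to bound $P$ from below. For $\lambda\le7.65$, Eq.~(\ref{oddlow}) and $\tau_3\ge0.66\times4a^4$ give $P\ge5.4\,a^8\lambda$. For $\lambda\ge7.65$, Eq.~(\ref{a}) gives $|T_4|\ge36a^5$. In both cases $P\ge21a^{10}\lambda$. This proves Eq.~(\ref{key}), and with it Eq.~(\ref{coer}).

{\it Higher orders.} Let $D_j=\sup_R|\Delta_R(j)|/|R|$ and $D_*=1/2-a$. Replace $\Delta_R$ by $s\Delta_R$, where $s$ is complex and $|s|D_j\le D_*$. Then $|R+s\Delta_R|-a\ge|R|/2$. By Eq.~(\ref{hb}), $H_m(j)$ is analytic in $s$ and bounded by $C(2a)^m$ for $m\ge3$.

Cauchy's estimates now bound the term of order $p$ in Eq.~(\ref{taylor}) by $C(2a)^m(D_j/D_*)^p$. Let $Q_j$ be the Taylor polynomial of $Z_j$ of degree two. If $D_j\le D_*/2$, it follows that $|Z_j-Q_j|\le CD_j^3$. If $D_j>D_*/2$, we use $Z_j\ge0$ and $|Q_j|\le C(1+D_j^2)$. In either case
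\[
Z_j\ge Q_j-CD_j^3,
\]
and so
\BE
Z\ge Z_\triangle+Z^{(2)}-C\av{D_j^3}_j.\label{rem}
\EE

By Morrey's inequality \cite{evans}, $|\Delta_R(j)|/|R|$ is at most a constant times the $L^{5/2}$ mean of $|\nabla\delta|$ over the disk of radius $2|R|$ about $R_j$. Hence $D_j^{5/2}$ is at most a constant times the Hardy--Littlewood maximal function of $|\nabla\delta|^{5/2}$, taken at any point within distance $1/2$ of $R_j$. The maximal operator is bounded on $L^{6/5}$ of the plane \cite{stein}. The same bound holds for cell averages, with a constant independent of the cell. To see this, restrict the radii to a finite range, apply the planar bound to a large number of cells, and then remove the restriction. We obtain
\[
\av{D_j^3}_j\le C\av{|\nabla\delta|^3}.
\]
Equations (\ref{red}), (\ref{coer}) and (\ref{rem}), together with $\nu\le\alpha\le2\nu$, prove part (i).

{\it Nearly equilateral triangles.} The last step follows an idea of John in nonlinear elasticity \cite{john}: small strains suffice, even if the rotations are not small. If $\varepsilon<8^\circ$, exactly six triangles meet at each vertex. The triangulation is then combinatorially that of $\mathcal L$, and we label it so as to preserve orientation. Its periods act on $\mathcal L$ without fixed points, hence as translations. So the arrangement is a distorted crystal.

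The affine map of an equilateral triangle onto a triangle with angles within $\varepsilon$ of $60^\circ$ is conformal up to a relative error $O(\varepsilon)$. Therefore
\BE
|\bar\partial\delta|\le C\varepsilon|1+\partial\delta|\le C\varepsilon(1+|\nabla\delta|).\label{qc}
\EE
The Calder\'on--Zygmund inequality \cite{stein} states that $\int|\partial\psi|^3\le C\int|\bar\partial\psi|^3$ for compactly supported $\psi$. Cutting off a periodic $\psi$ at a large distance, we get the same inequality for cell averages, with the same constant. The shear in Eq.~(\ref{delta}) is controlled by $|\gamma|/2=|\av{\bar\partial\delta}|$. With Eq.~(\ref{qc}) this gives
\[
\av{|\nabla\delta|^3}\le C\av{|\bar\partial\delta|^3}\le C\varepsilon\left(\av{|\nabla\delta|^2}+\av{|\nabla\delta|^3}\right).
\]
For small $\varepsilon$ the last term can be moved to the left, so that $\av{|\nabla\delta|^3}\le C\varepsilon\av{|\nabla\delta|^2}$. Equation~(\ref{main}) then implies Eq.~(\ref{main2}). Finally, $\nabla\delta=0$ only for the triangular lattice. The theorem is proved.

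The quadratic order in Eq.~(\ref{main2}) cannot be improved. Suppose that $\nabla\delta$ is uniformly small. Let $\vartheta(y)$ be a smooth radial function, equal to one for $|y|\le a$ and to zero for $|y|\ge1/2$. The map
\[
z\mapsto z+\delta(z)-\sum_{R\in\mathcal L}\vartheta(z-R)\,[\delta(z)-\delta(R)]
\]
is bi-Lipschitz and carries the perfect crystal onto the distorted one. It turns Eq.~(\ref{cell}) into the problem for the perfect crystal with applied field $M^Te$. The coefficient is multiplied by a matrix whose deviation from the identity is bounded by $C$ times the nearby values of $|\nabla\delta|$.

The field in the perfect crystal is bounded. Perturbing the quadratic minimum, we find that $\bar\sigma-\sigma_\triangle$ is a term linear in $\delta$ plus $O(\av{|\nabla\delta|^2})$. By translation invariance the linear term depends only on $M-I$. By the rotations and reflections of the lattice it is a multiple of $\operatorname{tr}(M-I)$, which is zero. For rigid cylinders and uniformly small $\nabla\delta$ we therefore have
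\BE
\frac{0.08\,\beta a^{10}}{1-\beta}\av{|\nabla\delta|^2}\le\frac{c_\triangle^2-\bar c^{\,2}}{c_0^2}\le C\av{|\nabla\delta|^2}.\label{two}
\EE

Equation~(\ref{two}) bears on the disorder considered in Ref.~\cite{gupta}, where each cylinder is moved within a small circle about its site. If the circle is small enough, the mean speed is lowered in every nontrivial realization, however large the periodic sample is. The change is only of second order in the displacements, which is consistent with the robustness seen there. If the disordered array is isotropic on the large scale, its refractive index $c_0/\bar c$ goes up. Within the effective medium description, a convex lens of given shape then has a shorter paraxial focal length. No formula in $\beta$ alone, such as $c_0\sqrt{1-\beta}$, can describe this shift.

For cylinders lighter than the fluid the effect is reversed. Changing $\nu$ to $-\nu$ replaces $\sigma$ by $\sigma/\det\sigma$ \cite{keller}, and $\bar\sigma/\det\sigma\ge1/\bar\sigma$. The triangular lattice is thus the slowest arrangement in the class of part (ii). Equivalently, it gives the strictly lowest mean conductivity in that class for disks which conduct better than their matrix.

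We close with the limits of the result. It concerns the long-wavelength speed averaged over directions, and it does not address diffuse scattering at finite frequency. The constant in Eq.~(\ref{main2}) is far from sharp. We have not evaluated $\varepsilon$, so we do not claim that the particular disorder strengths of Ref.~\cite{gupta} lie within the tolerance. Arrangements with dislocations or vacancies, and completely random ones, are outside part (ii).

\section{Summary}

We have proved that the triangular lattice of identical rigid cylinders is a strict local maximum of the direction-averaged sound speed at every filling factor below close packing. The same is true for any density contrast $0<\nu\le1$. The comparison includes all periodic arrangements made of nearly equilateral triangles, with a tolerance independent of the size and shape of the cell. A variational bound, exact for the perfect crystal, reduces the problem to a sum of squares. Its second variation is positive at every wave vector because the multipole coefficients of the crystal are nonnegative. Weak positional disorder therefore always lowers the mean speed, by an amount of the order of the mean square distortion. Global optimality at all filling factors is left open.

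\end{document}
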